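# When does freezing make random recursive trees taller?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In uniform attachment with freezing, a prescribed sequence decides at each step whether a uniformly chosen active vertex receives a child or is frozen forever. We show that, whatever the sequence, a tree with $n$ edges built in this way is at least as likely as the random recursive tree to have height greater than $h$, for every $h$ above a threshold
$$h_n=e\log n-\left(e+\tfrac32+o(1)\right)\log\log n .$$
The inequality has no error term, and the threshold is sharp. It lies below the typical height of the random recursive tree. We also show that, for large $n$, exactly $1+\lceil\log_2 n!\rceil$ edges are needed to dominate the random recursive tree with $n$ edges at every height. This answers two questions of Brandenberger, Briend, Cairns, Khanfir and Kortchemski.

## 1 Introduction

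We compare the height of random recursive trees with that of trees built by uniform attachment with freezing, a model due to Bellin, Blanc-Renaudie, Kammerer and Kortchemski [2]. Its scaling limits are studied in [3], its large degrees in [7], and its application to the infection tree of an SIR epidemic in [11].

Given a finite *choice sequence* $\mathbf x=(x_i)$ with entries in $\{-1,+1\}$, set $S_j=1+x_1+\dots+x_j$. Start from an active root. At step $j$, pick an active vertex uniformly at random. Give it a new active child if $x_j=+1$, and freeze it if $x_j=-1$. Thus $S_j$ counts the active vertices after step $j$. Let $\mathcal T(\mathbf x)$ be the final tree and $\mathsf H(\mathcal T(\mathbf x))$ its height.

Let $\mathbb X_n$ be the set of sequences with $n$ attachment steps such that $S_j>0$ before the last step. The random recursive tree with $n$ edges is $\mathcal R_n=\mathcal T((+1)^n)$. We label its vertices $0,\dots,n$ in order of arrival and write $H_n=\mathsf H(\mathcal R_n)$. By Addario-Berry and Ford [1, Corollary 1.3], there are $c,C>0$ such that for all $n,s\ge0$,
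$$\mathbb P\big(|H_n-\mu(n+1)|\ge s\big)\le Ce^{-cs},\qquad \mu(w)=e\log w-\tfrac32\log(1+\log w).\tag{1}$$

It was asked in [2] whether $\mathsf H(\mathcal T(\mathbf x))$ always stochastically dominates $H_n$. Brandenberger, Briend, Cairns, Khanfir and Kortchemski [4] observed that domination fails at height $1$, and that removing a freezing step can even increase the expected height. They proved that, nevertheless, $\mathsf H(\mathcal T(\mathbf x))\ge e\log n-5\log\log n$ with high probability and in expectation, uniformly on $\mathbb X_n$. They asked [4, Section 4, Questions (2) and (3)] for

- the smallest $h_n$ such that $H_n\preceq_{\rm st}\max(h_n,\mathsf H(\mathcal T(\mathbf x)))$ for all $\mathbf x\in\mathbb X_n$;
- the smallest $N_n$ such that $H_n\preceq_{\rm st}\mathsf H(\mathcal T(\mathbf x))$ for all $\mathbf x\in\mathbb X_{N_n}$.

Our main result says that the domination proposed in [2] is true outside a lower tail of vanishing probability, and locates that tail. Call $\mathbf x\in\mathbb X_n$ *trivial* if no freezing step precedes its $(n-1)$-th attachment. In that case $\mathcal T(\mathbf x)$ has the law of $\mathcal R_n$.

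**Theorem 1.1.** *Fix $\gamma>0$. The following assertions hold for all sufficiently large $n$.*

*(i) For every $\mathbf x\in\mathbb X_n$ and every integer $h\ge e\log n-(e+\frac32-\gamma)\log\log n$,*
$$\mathbb P\big(\mathsf H(\mathcal T(\mathbf x))>h\big)\ \ge\ \mathbb P(H_n>h).$$
*The inequality is strict if $\mathbf x$ is nontrivial and $h\le n-1$.*

*(ii) For $h=\lfloor e\log n-(e+\frac32+\gamma)\log\log n\rfloor$, the inequality fails for some $\mathbf x\in\mathbb X_n$.*

*Hence $h_n=e\log n-(e+\frac32+o(1))\log\log n$.*

**Theorem 1.2.** *For all sufficiently large $n$, we have $N_n=1+\lceil\log_2 n!\rceil$.*

The lower bound on $N_n$ comes from [4]. The upper bound uses a tail estimate valid for every choice sequence. Put $\nu_h=e^{h/e}h^{3/(2e)}$, so that $\mu(\nu_h)=h+O(1)$.

**Theorem 1.3.** *There is $c>0$ such that $\mathbb P(\mathsf H(\mathcal T(\mathbf x))\le h)\le2\exp(-cn/\nu_h)$ for all $n,h\ge1$ and $\mathbf x\in\mathbb X_n$.*

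By Theorems 1.1 and 1.3, uniformly in $\mathbf x\in\mathbb X_n$, the two trees can be coupled so that
$$\mathbb P\big(\mathsf H(\mathcal T(\mathbf x))<H_n\big)\le\exp\big(-(\log n)^{1-o(1)}\big).$$
In particular, the bound of [4] improves to the optimal $e\log n-\frac32\log\log n-O_{\mathbb P}(1)$. By conditioning, these bounds also hold for random choice sequences, such as those of SIR epidemics with a given number of infections.

For trees without freezing, the large deviations of $H_n$ were recently obtained by Chen and Ma [5]. They found that the lower-tail exponent is slightly superlinear in $n/\nu_h$. A quantitative form of this phenomenon is responsible for Theorem 1.1(ii).

The main tool for Theorem 1.1(i) is the following inequality. It says that high levels of a random recursive tree thin out geometrically, even after conditioning on an arbitrary decreasing event.

**Proposition 1.4.** *Fix $\delta\in(0,\frac12]$ and let $n$ be sufficiently large. Let $m\le n$, let $d=(d_0,\dots,d_m)$ be the depths of the vertices of $\mathcal R_m$, and let $f\ge0$ be coordinatewise nonincreasing. For every vertex $u$ and every integer $k\ge(1+\delta)\log n$,*
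$$\mathbb E\big[f(d)\mathbf 1_{d_u=k-1}\big]\ \ge\ (1-\delta)\frac{k}{\log n}\,\mathbb E\big[f(d)\mathbf 1_{d_u=k}\big].$$

Deleting the last freezing step amounts to splitting one subtree in two. This helps the tree stay short when consecutive levels have ratio greater than $8/3$. Near depth $e\log n$, Proposition 1.4 gives a ratio close to $e>8/3$. Early freezing steps, and late periods with few active vertices, need a different treatment. There we delete attachment steps as well, and show that the gain exceeds the cost of adding the missing edges at the end.

**Outline.** Section 2 collects preliminary estimates. Section 3 proves Proposition 1.4 and uses it to remove late freezing steps. Theorem 1.1(i) is proved in Section 4, and the remaining results in Section 5. Section 6 lists open questions.

## 2 Preliminary estimates

### 2.1 Depths and subtrees

Write $P_h(\mathbf x)=\mathbb P(\mathsf H(\mathcal T(\mathbf x))\le h)$, $q_h(n)=\mathbb P(H_n\le h)$ and $t(n)=\sum_{i=1}^n1/i$. Positive constants $c,C$ may change from line to line. Freezing steps after the last attachment do not affect the height, so we discard them when convenient.

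After an attachment at step $i$, a uniform active vertex is the new one with probability $1/S_i$. By induction (see also [2]), the depth of a uniform active vertex has the law of a sum $B(\mathbf x)$ of independent Bernoulli variables with parameters $1/S_i$, one for each attachment step. Put $\lambda(\mathbf x)=\mathbb E B(\mathbf x)$. A sum $B$ of independent Bernoulli variables with parameters at most $\frac12$ and mean $\lambda$ satisfies
$$\mathbb P(B\le\lambda/2)\le e^{-\lambda/8},\qquad \mathbb P(B\ge j)\le\Big(\frac{e\lambda}j\Big)^j,\qquad \mathbb P(B\ge j)\le\frac{2\lambda}{j}\,\mathbb P(B\ge j-1).\tag{2}$$
The first two are Chernoff bounds. The third follows from $j\,\mathbb P(B=j)\le2\lambda\,\mathbb P(B=j-1)$.

The trees grown after a given time from the vertices then active form an exchangeable family, independent of the past. Given which tree receives each step, they are independent uniform attachment trees with freezing. If the remaining steps are $k$ attachments, the numbers of edges follow Pólya's urn, so they are uniform among nonnegative integer vectors with sum $k$. Given these numbers, the trees are independent random recursive trees.

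### 2.2 The gain from removing the first peak

The next lemma strengthens the coupling theorem of [4], which is the same statement without $\xi$.

**Lemma 2.1.** *Let $\mathbf x=(+1)^k(-1)\mathbf y$ with $k\ge1$, and let $\hat{\mathbf x}=(+1)^{k-1}\mathbf y$. If $\xi$ is an independent Bernoulli variable with parameter $1/(k+1)$, then $\mathsf H(\mathcal T(\mathbf x))\succeq_{\rm st}\mathsf H(\mathcal T(\hat{\mathbf x}))+\xi$.*

*Proof.* Start from $\mathcal R_{k-1}$ and choose a uniform pair $0\le w<j\le k$. Increase all labels at least $j$ by one, and give $w$ a new child labelled $j$. Then do one of the following, with equal probabilities:

(a) freeze $j$;

(b) transfer to $j$ all children of $w$ with labels greater than $j$, and freeze $w$.

Every recursive tree with $k$ edges and one frozen vertex arises exactly once. Indeed, the inverse deletes the frozen vertex if it is a leaf, and otherwise contracts the edge to its last child. So the result has the law of $\mathcal T((+1)^k(-1))$.

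Its active vertices correspond to the vertices of $\mathcal R_{k-1}$, with $j$ standing for $w$ in case (b). The depth of a vertex increases by one if we are in case (b) and $w$ is the last vertex with label less than $j$ on its ancestral line. Otherwise it is unchanged. Given $\mathcal R_{k-1}$, each depth therefore increases with probability $k/(k(k+1))$. Now read $\mathbf y$ with the same choices in both trees, and consider the vertex of $\mathcal R_{k-1}$ from which a deepest vertex of $\mathcal T(\hat{\mathbf x})$ was grown. ∎

We call this operation *removing the first peak*. It does not change the number of active vertices at the other steps.

**Corollary 2.2.** *Let $\mathbf x\in\mathbb X_n$.*

*(i) If $S_j\ge1$, then $\mathsf H(\mathcal T(\mathbf x))\succeq_{\rm st}H_{S_j-1}+B'$, where $B'$ is an independent sum as in (2), with mean $\lambda(x_1,\dots,x_j)-\sum_{i=2}^{S_j}1/i$.*

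*(ii) We have $\mathbb P(\mathsf H(\mathcal T(\mathbf x))<2\log n)\le Cn^{-c}$.*

*Proof.* For (i), remove all the peaks of $(x_1,\dots,x_j)$ in turn. For (ii) we use the dichotomy of [4]. If $\max_jS_j\ge n^{0.9}$, apply (i) and (1). Otherwise $\lambda(\mathbf x)\ge n^{0.1}$, and (2) applies. ∎

### 2.3 Estimates for random recursive trees

The proof of the next lemma follows the strategy of [5, Section 2.1]. We include it because we need uniformity in $h$.

**Lemma 2.3.** *For $h\ge2$, $n\ge0$ and $u=n/\nu_h$, we have $q_h(n)\ge\exp(-C(1+u)\log\log(u+16))$.*

*Proof.* By (1), $K=\lfloor c\nu_h\rfloor$ satisfies $q_{h-2}(K)\ge\frac12$ if $c$ is small. Let $s=2+\lceil2n/(K+1)\rceil\le C(1+u)$ and $n^*=s-1+\lfloor sK/2\rfloor\ge n$.

We have $q_2(s-1)\ge\exp(-Cs\log\log(s+16))$. To see this, attach the first $\lceil s/\log s\rceil$ vertices to the root, and all later ones to these vertices.

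Among vectors in $\{0,\dots,K\}^s$, the most frequent sum is $\lfloor sK/2\rfloor$, so at least $(K+1)^s/(sK+1)$ of them have this sum. At most $(e(K+1))^{s-1}$ nonnegative integer vectors have this sum. Hence, with probability at least $e^{-s}/s$, the trees grown from the first $s$ vertices of $\mathcal R_{n^*}$ all have at most $K$ edges. Thus $q_h(n)\ge q_h(n^*)\ge q_2(s-1)\,2^{-s}e^{-s}/s$. ∎

A sequence $\mathbf v=(0=v_0<v_1<\dots<v_h\le n)$ is an ancestral line of $\mathcal R_n$ with probability $\pi(\mathbf v)=1/(v_1\cdots v_h)$. Conditioning on this event does not affect the parents of the other vertices. The expected number of vertices at depth $h$ is $\sigma_h(n)=\sum_{\mathbf v}\pi(\mathbf v)$, and
$$\mathbb P(H_n\ge h)\le\sigma_h(n)\le\frac{(1+\log n)^h}{h!},\qquad q_h(n-1)-q_h(n)\le\frac{\sigma_h(n-1)}n.\tag{3}$$

For $\gamma\in(0,1]$ and $A\ge3$, let $I_n(\gamma,A)$ be the set of integers $h$ with
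$$e\log n-(e+\tfrac32-\gamma)\log\log n\le h\le A\log n.$$
For such $h$ we have $n/\nu_{h-1}=O((\log n)^{1-\gamma/e})$. So for large $n$, Lemma 2.3 gives
$$q_{h-1}(n)\ge\exp\big(-(\log n)^{1-\gamma/3}\big).\tag{4}$$

**Lemma 2.4.** *(i) If $h\ge20(1+\log n)$, then $\mathbb P(H_n=h)\ge\sigma_h(n)/2$.*

*(ii) Uniformly in $h\in I_n(\gamma,A)$, we have $\mathbb P(H_n=h)\ge n^{-o(1)}(\log n)^h/h!$.*

*Proof.* (i) Let $X$ count the vertices at depth $h$. Two lines that separate at depth $h-j$ use $h+j$ non-root vertices, and the last $2j$ of these are divided equally between them. This gives the known bound (compare [10])
$$\mathbb E[X(X-1)]\le\sum_{j\ge1}\binom{2j}j\sigma_{h+j}(n).$$
Since $(j+1)\sigma_{j+1}(n)\le t(n)\sigma_j(n)$, the sum is at most $\sigma_h(n)/4$, and $\sigma_{h+1}(n)\le\sigma_h(n)/20$. Conclude using $\mathbb P(H_n=h)\ge\mathbb EX-\mathbb E[X(X-1)]-\sigma_{h+1}(n)$.

(ii) Call $\mathbf v$ *admissible* if, in $\mathcal R_n$, the vertex $v_h$ is a leaf and the subtree of descendants of $v_i$ has height less than $h-i$ for $1\le i<h$. Suppose that $H_n\le h-1$ and that $\mathbf v$ is admissible. Resetting the parent of each $v_i$ to $v_{i-1}$ then makes $v_h$ the only vertex of depth at least $h$. Therefore
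$$\mathbb P(H_n=h)\ge\mathbb E\Big[\mathbf 1_{H_n\le h-1}\sum_{\mathbf v\text{ admissible}}\pi(\mathbf v)\Big].\tag{5}$$

Fix a small $\delta>0$. Put $L=\lceil(\log n)^{1-\gamma/4}\rceil$ and $h'=h-L$. Sample $h'$ independent integers in $(n^\delta,n/2]$, giving $v$ probability $1/(Zv)$, where $Z=(1-\delta)\log n+O(1)$. With high probability they are distinct, and their empirical distribution function is uniformly within $(h')^{-1/3}$ of the true one. Since $L\gg h^{2/3}$, their ordered values then satisfy
$$e\log(n/v_i)\le(1-\delta/2)(h-i)\qquad(1\le i\le h').\tag{6}$$
So the increasing sequences in $(n^\delta,n/2]$ satisfying (6) have total $\pi$-weight at least
$$\frac{Z^{h'}}{2\,h'!}\ge n^{-2A\delta-o(1)}\frac{(\log n)^h}{h!}.$$

Fix such a sequence. The expected number of descendants of $v$ at distance $j$ is at most $(e\log(n/v)/j)^j$. Hence one of $v_1,\dots,v_{h'}$ violates admissibility with probability $O(e^{-\delta L/2})$, which is $o(q_{h-1}(n))$ by (4).

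Each vertex in $(n/2,n]$ chooses its parent in that interval with probability at most $\frac12$. So the interval contains at least $n/5$ leaves, except with probability $e^{-cn}$. Any $L$ of them can serve as $v_{h'+1},\dots,v_h$, and these choices have total weight at least $(5L)^{-L}=n^{-o(1)}$. By (4), the right side of (5) is thus at least $n^{-2A\delta-o(1)}(\log n)^h/h!$. Let $\delta\to0$. ∎

## 3 Removing late freezing steps

### 3.1 Proof of Proposition 1.4

Set $z=(1-\delta/2)k/\log n\ge1+\delta/4$. Let $\mathbf v=(0=v_0<\dots<v_k=u)$ be a possible ancestral line of $u$. For $0\le i<k$, give $v_i$ the *score* $i-z\,t(v_i)$. Let $a=v_r$ be the first vertex of maximal score, and let $\mathbf w$ be $\mathbf v$ with $a$ deleted. This rule is in the spirit of the bracketing of Greene and Kleitman [8]. For large $n$,
$$r\ge k-1-z\,t(n)\ge\delta k/4.$$

**Deleting $a$ lowers all depths with high probability.** We claim that
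$$\mathbb E[f(d)\mid\mathbf w]\ge(1-\delta/2)\,\mathbb E[f(d)\mid\mathbf v],\tag{7}$$
where the conditioning specifies the ancestral line of $u$.

Take independent variables $U_i$, uniform on $\{1,\dots,i\}$. Given a line, the depths on it are prescribed. For any other vertex $i$, let $d_i$ be one plus the $U_i$-th smallest of $d_0,\dots,d_{i-1}$. This produces vectors $d^{\mathbf v}$ and $d^{\mathbf w}$ with the two conditional laws, and both are nondecreasing functions of $(U_i)$.

On the event $G=\{d^{\mathbf w}_a\le r\}$, induction on the labels gives $d^{\mathbf w}\le d^{\mathbf v}$. By Harris's inequality [9], nonincreasing functions of independent variables are nonnegatively correlated. Hence
$$\mathbb Ef(d^{\mathbf w})\ge\mathbb E[f(d^{\mathbf v})\mathbf 1_G]\ge\mathbb P(G)\,\mathbb Ef(d^{\mathbf v}).$$

To bound $\mathbb P(G^c)$, follow the ancestors of $a$ in the tree conditioned on $\mathbf w$. They first meet $\mathbf w$ at $v_i$, after exactly $\ell$ intermediate vertices, with probability at most $\tau_i^\ell/(a\,\ell!)$. Here $i<r$ and $\tau_i=t(a)-t(v_i)$. Maximality of the score gives $\tau_i\le(r-i)/z$. Moreover $e^{\tau_i}\le ea/(v_i+1)\le ea/(i+1)$. The depth of $a$ exceeds $r$ only if $\ell\ge r-i$, so
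$$\mathbb P(G^c)\le\sum_{i<r}\frac e{i+1}\,\mathbb P\big(\mathrm{Poisson}(\tau_i)\ge r-i\big)\le\sum_{i<r}\frac{e^{1-c(r-i)}}{i+1}\le\frac Cr,$$
with $c,C$ depending only on $\delta$. This proves (7).

**Few lines lead to the same $\mathbf w$.** Fix $\mathbf w$. Let $\alpha_1<\dots<\alpha_l$ be the vertices which, when inserted in $\mathbf w$, are selected for deletion. Let $W_i$ be the score of $\alpha_i$ in $\mathbf w\cup\{\alpha_i\}$.

In $\mathbf w\cup\{\alpha_i\}$, the last vertex before $\alpha_{i+1}$ has score at least $W_{i+1}+z/\alpha_{i+1}$. In $\mathbf w\cup\{\alpha_l\}$, the last vertex before $\alpha_1$ has score at least $W_1-1+z/\alpha_1$. Thus
$$W_i\ge W_{i+1}+z/\alpha_{i+1}\quad(i<l),\qquad W_l\ge W_1-1+z/\alpha_1.$$
Adding these inequalities gives $\sum_i1/\alpha_i\le1/z$.

Since $\pi(\mathbf v)=\pi(\mathbf w)/a$, the lines that lead to $\mathbf w$ have total probability at most $\pi(\mathbf w)/z$. Multiply (7) by $\pi(\mathbf v)$ and sum over $\mathbf v$ to conclude. ∎

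### 3.2 Splitting a tree in two

**Lemma 3.1.** *Let $J'\in\mathbb Z$, and let $\varphi:\mathbb Z_{\ge0}\to[0,1]$ be nondecreasing with $\varphi(0)=0$. Suppose that the increments $\Delta(j)=\varphi(j+1)-\varphi(j)$ satisfy $\Delta(j+1)\ge2.68\,\Delta(j)$ for $0\le j<J'$. Put $g(i)=\mathbb E\varphi(H_i)$. Then for all $K\ge0$,*
$$g(K)-\frac2{K+1}\sum_{i=0}^Kg(i)\ \ge\ \frac{g(K)}{400}\mathbf 1_{K\ge2}-4\,\mathbb P(H_K>J').$$

*Proof.* The left side vanishes for $K\le1$.

Let $K\ge4$ and $z=2.68$. Summing increments gives $\varphi(j+1)\ge z\varphi(j)$ for $j\le J'$. The subtree of vertex $1$ in $\mathcal R_K$ is a random recursive tree whose number of edges is uniform on $\{0,\dots,K-1\}$. Hence
$$g(K)\ge\frac1K\sum_{i<K}\mathbb E\varphi(1+H_i)\ge\frac zK\sum_{i<K}g(i)-z\,\mathbb P(H_K>J').$$
So the left side in the statement is at least $\frac{K-1-2K/z}{K+1}g(K)-2\mathbb P(H_K>J')$. The fraction increases with $K$ and exceeds $1/400$ at $K=4$.

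Let $K\in\{2,3\}$. If $J'\le1$, then $\mathbb P(H_K>J')\ge\frac12$ and the claim is immediate. Otherwise $\varphi(2)\ge3.68\,\varphi(1)$ and $\varphi(3)\ge10\,\varphi(1)$. The left side equals $(\varphi(2)-3\varphi(1))/6$ for $K=2$, and $(\varphi(3)+\varphi(2)-8\varphi(1))/12$ for $K=3$. In both cases it is at least $\varphi(K)/60\ge g(K)/60$. ∎

### 3.3 A comparison between two forests

Let $\mathbf x=(+1)^m\mathbf y$ with $m\ge1$. The steps of $\mathbf y$ grow a forest on the vertices $o\in\{0,\dots,m\}$ of $\mathcal R_m$. Let $a(\mathbf y)=(a_o)$ be the heights of its trees. This vector is independent of the depths $d$ of $\mathcal R_m$, and
$$\mathsf H(\mathcal T(\mathbf x))=\max_o(d_o+a_o).$$
Write $B(\mathbf y)$ and $\lambda(\mathbf y)$ for the contributions of the steps of $\mathbf y$ to $B(\mathbf x)$ and $\lambda(\mathbf x)$. Then $B(\mathbf y)$ has the law of the depth, within the forest, of a uniform active vertex.

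We will need to truncate some trees. Fix an integer $J_0\ge0$ and $\theta\in[0,1/200]$. Take independent *caps* $L_o$, equal to $J_0$ with probability $\theta$ and to $\infty$ otherwise. For a nonincreasing $f$ with values in $[0,1]$ and a deterministic vector $a$, define
$$Q(a)=\mathbb E\big[f(d)\,\mathbf 1\{d_o+\min(a_o,L_o)\le h\text{ for all }o\}\big].$$
When $f=1$ and $\theta=0$, we have $\mathbb EQ(a(\mathbf y))=P_h(\mathbf x)$.

**Proposition 3.2.** *Let $n$ be sufficiently large and $J=\lfloor h-2.71\log n\rfloor\ge1$. Suppose that $\mathbf x=(+1)^m\mathbf y$ has at most $n$ attachments, of which $k$ are in $\mathbf y$. Put $\mathsf{Err}=4n^2\,\mathbb P(B(\mathbf y)\ge J)$.*

*(i) We have $\mathbb EQ(a(\mathbf y))\le\mathbb EQ(a((+1)^k))+\mathsf{Err}$.*

*(ii) If $\mathbf x\in\mathbb X_n$ is nontrivial, then $P_h(\mathbf x)\le q_h(n)-n^{-6}\,\mathbb P(H_{n-3}=h-1)+\mathsf{Err}$.*

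*Proof.* Fix all coordinates of $a$ except $a_o$. Raising $a_o$ from $j$ to $j+1$ decreases $Q$ by
$$\rho(j)=\mathbb P(L_o>j)\,\mathbb E[\tilde f(d)\mathbf 1_{d_o=h-j}],$$
where $\tilde f\ge0$ is nonincreasing and does not depend on $j$. Proposition 1.4 with $\delta=0.003$ gives
$$\rho(j+1)\ge2.7(1-\theta)\rho(j)\ge2.68\,\rho(j)\qquad(0\le j\le J).\tag{8}$$

**One freezing step.** Write $\mathbf y=\mathbf y'(-1)(+1)^l$ with $l\ge1$, and let $\bar{\mathbf y}=\mathbf y'(+1)^l$. Use the same forest after $\mathbf y'$, and let $s\ge2$ be its number of active vertices.

Under $\mathbf y$, a uniform vertex $v$ is frozen, and the other $s-1$ vertices grow subtrees with $l$ edges in total. Select one of them, $u$, with probability $(K+1)/(l+s-1)$, where $K$ is the number of edges of its subtree. Now reassign $U$ of these edges to $u$ and $K-U$ to $v$, with $U$ uniform on $\{0,\dots,K\}$.

The factor $K+1$ cancels, so the new vector of sizes is uniform among nonnegative integer vectors of length $s$ and sum $l$. Growing independent random recursive trees of the new sizes at $u$ and $v$ therefore gives the forest of $\bar{\mathbf y}$.

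Condition on the unordered pair $\{u,v\}$, on $K$, and on the forest without the two subtrees. Let $a^0$ be the height vector of that forest. The two orders of the pair are still equally likely. For $w\in\{u,v\}$, let $\varphi_w(j)$ be the decrease of $Q$ from $Q(a^0)$ caused by grafting a tree of height $j$ at $w$. Put $g_w(i)=\mathbb E\varphi_w(H_i)$.

Under $\mathbf y$, the expected decrease is $\frac12(g_u(K)+g_v(K))$. Under $\bar{\mathbf y}$, a union bound shows that it is at most $\frac1{K+1}\sum_{i\le K}(g_u(i)+g_v(i))$.

If $w$ has depth $r$ in tree $o$ of the forest, the increments of $\varphi_w$ are $\rho(r+j)\mathbf 1_{r+j\ge a^0_o}$. By (8), Lemma 3.1 applies with $J'=J-r$. Averaging gives
$$\mathbb EQ(a(\bar{\mathbf y}))-\mathbb EQ(a(\mathbf y))\ge\frac1{400}\mathbb E[g_u(K)\mathbf 1_{K\ge2}]-4\,\mathbb P\big(\max_oa_o(\mathbf y)>J\big).\tag{9}$$

**All freezing steps.** A union bound over attachments bounds the last probability by $n\,\mathbb P(B(\mathbf y)\ge J)$. Deleting freezing steps makes $B(\mathbf y)$ stochastically smaller. There are at most $n$ freezing steps, so iterating (9) proves (i).

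For (ii), take $f=1$ and $\theta=0$, and keep the positive term in the last application of (9). That application concerns a sequence $(+1)^{m'}(-1)(+1)^{n-m'}$ with $n-m'\ge2$. Here $\mathbb E[g_u(K)\mathbf 1_{K\ge2}]$ is the probability that $K\ge2$, the height exceeds $h$, and deleting the subtree grown at $u$ brings it down to at most $h$. This happens if all of the following hold:

- vertex $m'$ attaches to the root and is frozen at once;
- the other vertices, apart from the last two, form a tree of height $h-1$;
- the last two vertices form a path attached to a deepest vertex of that tree;
- the selected subtree contains this path.

The successive conditional probabilities are at least $n^{-2}$, $\mathbb P(H_{n-3}=h-1)$, $n^{-2}$ and $n^{-1}$. This proves (ii). ∎

## 4 Proof of Theorem 1.1(i)

For $\mathbf x\in\mathbb X_n$, call $(\mathbf x,h)$ *bad* if $\mathbf x$ is nontrivial, $h\le n-1$ and $P_h(\mathbf x)\ge q_h(n)$. Every pair that is not bad satisfies $P_h(\mathbf x)\le q_h(n)$. We must rule out bad pairs above the threshold.

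In Sections 4.1 and 4.2 we fix $\gamma\in(0,1]$ and $A\ge3$, take $h\in I_n(\gamma,A)$, and put $M=(\log n)^h/h!\ge n^{-A\log A}$.

For $1\le k\le n/2$, (3) gives $q_h(n-k)-q_h(n)\le CkM/n$. Lemma 2.4(ii), with parameters $\gamma/2$ and $2A$, gives $\mathbb P(H_{n-k}=h)\ge n^{-o(1)}M$. Hence for every fixed $\beta>0$ and all large $n$,
$$q_h(n-k)-kn^{\beta-1}\,\mathbb P(H_{n-k}=h)<q_h(n)\qquad(1\le k\le n/2).\tag{10}$$
Also, a bad pair satisfies
$$\lambda(\mathbf x)\le2h.\tag{11}$$
Otherwise (2) would give $P_h(\mathbf x)\le e^{-h/4}$, which is less than $q_h(n)$ by (4).

### 4.1 Sequences with no early freezing

**Proposition 4.1.** *There is $\eta\in(0,1)$ such that, for large $n$, no pair $(\mathbf x,h)$ is bad if $h\in I_n(\gamma,A)$ and $\mathbf x\in\mathbb X_n$ starts with $m=\lceil n^{1-\eta}\rceil$ attachments.*

*Proof.* Write $\mathbf x=(+1)^m\mathbf y$, and suppose that the pair is bad. In Proposition 3.2 we have $J\ge0.008\log n$. By (2), we can choose $\varepsilon\in(0,1)$ such that $\mathsf{Err}\le n^{-10}M$ whenever the suffix has $\lambda\le\varepsilon\log n$. Put $\kappa=\varepsilon/(30A)$. We will then choose $\delta\le\kappa/30$ small, and finally $\eta\le\varepsilon/2$ smaller still.

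If $\lambda(\mathbf y)\le\varepsilon\log n$, then Proposition 3.2(ii) and Lemma 2.4(ii) give $P_h(\mathbf x)<q_h(n)$, a contradiction.

Otherwise write $\mathbf y=\mathbf y_1\mathbf y_2$, where $\mathbf y_1$ is the longest prefix with $\lambda(\mathbf y_1)\le\varepsilon\log n$. Let $k\ge1$ be the number of attachments in $\mathbf y_2$.

**Step 1: we have $k\le n^{1-\kappa/2}$.** Suppose that $S_j>n_1:=\lceil n^{1-\kappa}\rceil$ at some step of $\mathbf y_2$. By Corollary 2.2(i), $\mathsf H(\mathcal T(\mathbf x))\succeq_{\rm st}H_{n_1}+B'$, where $\mathbb EB'\ge(\varepsilon-\eta)\log n$. By (2), $B'\ge\frac\varepsilon4\log n$ with probability at least $1-n^{-c}$.

If $h\le(e+\varepsilon/8)\log n$, then (1) gives $P_h(\mathbf x)\le Cn^{-c}$, which is less than $q_h(n)$ by (4). Otherwise $h'=h-\lfloor\frac\varepsilon8\log n\rfloor\ge e\log n$, and Lemma 2.4(ii) gives
$$1-P_h(\mathbf x)\ge\tfrac12\mathbb P(H_{n_1}=h')\ge n^{-o(1)}(1-\kappa)^he^{h-h'}M\ge n^{\varepsilon/8-2A\kappa-o(1)}M.$$
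The exponent is positive, whereas $1-q_h(n)\le CM$ by (3). Both cases contradict badness.

So $S_j\le n_1$ throughout $\mathbf y_2$, and (11) gives $k\le2hn_1\le n^{1-\kappa/2}$.

**Step 2: most attachments of $\mathbf y_2$ occur in tall trees.** Let $b=a(\mathbf y)$, and let $k_o$ be the number of attachments of $\mathbf y_2$ received by tree $o$. Call this tree *tall* if
$$k_o\ge1\qquad\text{and}\qquad b_o\ge\max\big(\tfrac\varepsilon3\log n,\ 2\log k_o\big).$$

The depth in the forest of each vertex added by $\mathbf y_2$ stochastically dominates $B(\mathbf y_1)$, whose mean is at least $\varepsilon\log n-1$. So this depth is below $\frac\varepsilon3\log n$ with probability at most $n^{-c}$. Next, $\frac\varepsilon3\log n\le b_o<2\log k_o$ requires $k_o\ge n^{\varepsilon/6}$. Given which tree receives each step, this event has probability at most $Cn^{-c}$ by Corollary 2.2(ii).

Hence $\mathbb E\sum_{o\text{ not tall}}k_o\le Ckn^{-c}$. By Markov's inequality, there is $c_1=c_1(\varepsilon)>0$ such that, with probability at least $1-n^{-c_1}$,
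$$\sum_{o\text{ tall}}k_o\ge k/2.\tag{12}$$

**Step 3: the gain from capping the tall trees.** Take $\theta=1/200$ and $J_0=\lfloor\delta\log n\rfloor$. Put
$$p=kn^{\kappa/4-1}\le\tfrac12,\qquad \mathcal E=\{\max_od_o\ge h-J_0\}.$$

Fix a forest satisfying (12), and place its trees on the vertices of $\mathcal R_m$ by a uniform permutation. By exchangeability, this does not change the averaged law. Let $d'_o$ be the depth of the vertex carrying tree $o$, and let
$$\mathcal O=\{d'_o+\min(b_o,L_o)\le h\text{ for all }o\}.$$
Let $G=\mathbb P(\mathcal O\cap\mathcal E)$, and let $\Gamma$ be the decrease of $\mathbb P(\mathcal O)$ when all caps are replaced by $\infty$. We claim that
$$\Gamma\ge pG.\tag{13}$$

Remove the caps one at a time. Let $\mathcal O'$ be the current event just before the cap of a tall tree $o$ is removed. Let $\mathcal O'_o$ be the same event without the constraint on $o$, and put
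$$\psi(j)=\mathbb P(\mathcal O'_o,\ d'_o>h-j).$$
This removal decreases the probability by $\theta(\psi(b_o)-\psi(J_0))$.

On $\mathcal O'\cap\mathcal E$, exchange tree $o$ with the tree carried by the first deepest vertex of $\mathcal R_m$. The displaced tree moves no deeper, so the result lies in $\mathcal O'_o\cap\{d'_o\ge h-J_0\}$. Each result has at most $m+1\le n$ preimages. Therefore
$$\psi(J_0+1)\ge\mathbb P(\mathcal O'\cap\mathcal E)/n\ge(G-\Gamma)/n.$$

For $0\le j<(e-1)\log n$, we have
$$\psi(j+1)\ge e^{-3\delta}\Big(e-\frac j{\log n}\Big)\psi(j).$$
If $h-j+1\ge(1+\delta)\log n$, this follows by summing Proposition 1.4 over the depths greater than $h-j$. Otherwise the factor is at most $1$, and monotonicity suffices.

The function $s\mapsto\int_0^s\log(e-w)\,dw$ is concave and equals $1$ at $s=e-1$. So it is at least $s/(e-1)$ on $[0,e-1]$. Multiplying the inequalities above gives
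$$\psi(b_o)\ge n^{-7\delta}\min\big(e^{b_o/(e-1)},n\big)\,\psi(J_0+1).$$
Since $1/(e-1)>0.58$, tallness gives $e^{b_o/(e-1)}\ge k_on^{\varepsilon/40}$. Together with Step 1, this shows that the minimum is at least $k_on^{\kappa/2}$.

For large $n$, the removal thus decreases the probability by at least $4k_on^{\kappa/4}\psi(J_0+1)$. Summing over tall trees and using (12) gives $\Gamma\ge2p(G-\Gamma)$. This implies (13).

**Step 4: conclusion.** Define $Q$ with the nonincreasing function $f=1-p\mathbf 1_{\mathcal E}$. Average (13) over the forest, using $\Gamma\ge0$ and $G\le\mathbb P(\mathcal E)$ when (12) fails. This gives
$$P_h(\mathbf x)\le\mathbb EQ(a(\mathbf y))+pn^{-c_1}\mathbb P(\mathcal E).$$
By (3), $\mathbb P(\mathcal E)\le e^AA^{J_0}M\le n^{c_1/2}M$ if $\delta$ is small. By monotonicity and Proposition 3.2(i),
$$\mathbb EQ(a(\mathbf y))\le\mathbb EQ(a(\mathbf y_1))\le\mathbb EQ\big(a((+1)^{n-k-m})\big)+n^{-10}M.$$

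The last forest has $\lambda\le\eta\log n$. If $\eta$ is small, (2) shows that its heights are all at most $J_0$, except with probability $n^{-10}M$. On that event the caps have no effect, and $H_{n-k}=h$ implies $\mathcal E$. Altogether,
$$P_h(\mathbf x)\le q_h(n-k)-p\,\mathbb P(H_{n-k}=h)+2n^{-10}M+pn^{-c_1/2}M.$$
Since $p\ge1/n$, the last two terms total at most $\frac p2\mathbb P(H_{n-k}=h)$. Now (10) with $\beta=\kappa/8$ gives $P_h(\mathbf x)<q_h(n)$, a contradiction. ∎

### 4.2 Arbitrary sequences at logarithmic heights

**Proposition 4.2.** *For large $n$, no pair $(\mathbf x,h)$ with $\mathbf x\in\mathbb X_n$ and $h\in I_n(\gamma,A)$ is bad.*

*Proof.* Take $\eta$ from Proposition 4.1 for the parameters $\gamma/2$ and $2A$, and put $m=\lceil n^{1-\eta}\rceil$. Given a bad pair, remove first peaks until the sequence starts with $m$ attachments.

Each removed attachment has $S_i\le m$, so by (11) there are $k\le2hm=o(n)$ removals. In particular the procedure ends with a sequence $\hat{\mathbf x}\in\mathbb X_{n-k}$ of the required form. By Proposition 4.1, $k\ge1$.

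By Lemma 2.1, $P_h(\mathbf x)\le(1-p)P_h(\hat{\mathbf x})+pP_{h-1}(\hat{\mathbf x})$, where
$$p=1-(1-1/m)^k\ge\frac k{k+m}\ge kn^{\eta/2-1}.$$
Proposition 4.1 applies to $\hat{\mathbf x}$ at both levels $h$ and $h-1$. Hence $P_h(\mathbf x)\le q_h(n-k)-p\,\mathbb P(H_{n-k}=h)$, which is less than $q_h(n)$ by (10). ∎

### 4.3 Large heights

Fix $A=4+8e^{30}$. It remains to exclude a bad pair with $h>A\log n$ and $n$ large.

**Such a pair has $\lambda(\mathbf x)\le4\log n$.** Let $p_i\ge1/(i+1)$ be the Bernoulli parameter of the $i$-th attachment. Suppose that $\lambda(\mathbf x)>4\log n$. Increase the parameters of $B=B((+1)^n)$ continuously towards the $p_i$, until the mean reaches $4\log n$. Writing $B^{(i)}$ for the sum without its $i$-th term, (2) gives along the way
$$\frac{\partial}{\partial p_i}\mathbb P(B>h)=\mathbb P(B^{(i)}=h)\ge\tfrac12\mathbb P(B^{(i)}\ge h)\ge\tfrac12\mathbb P(B>h).$$
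The initial mean is at most $\log(n+1)$. Therefore
$$1-P_h(\mathbf x)\ge\mathbb P(B(\mathbf x)>h)\ge\frac{n^2}{\sqrt{n+1}}\,\mathbb P\big(B((+1)^n)>h\big).$$
But a union bound gives $0<1-q_h(n)\le(n+1)\mathbb P(B((+1)^n)>h)$, a contradiction.

**We may assume that $\mathbf x$ starts with $\lceil\sqrt n\,\rceil$ attachments.** While the initial run of attachments is shorter than $\sqrt n$, remove the first peak. By the bound on $\lambda$, this happens $O(\sqrt n\log n)$ times.

Consider one removal, from a bad pair $(\mathbf x',h')$ with $n'\sim n$ attachments and $h'>A\log n'$. Suppose that the shortened sequence were bad at neither of the levels $h'$ and $h'-1$. Then Lemma 2.1, Lemma 2.4(i) and (3) would give
$$P_{h'}(\mathbf x')\le q_{h'}(n'-1)-\frac{\sigma_{h'}(n'-1)}{2(\sqrt n+1)}<q_{h'}(n').$$
So it is bad at one of these levels. That level exceeds $A\log(n'-1)$ by Proposition 4.2, and we can continue. We end with a bad pair of the required form, which we rename $(\mathbf x,h)$, with $\mathbf x\in\mathbb X_n$.

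**Conclusion.** If $h=n-1$, then $1-P_h(\mathbf x)$ is the probability that the tree is a path starting at the root. This is $p_1\cdots p_{n-1}$, which exceeds $1/n!$ for nontrivial $\mathbf x$. So we may assume that $h\le n-2$.

Write $\mathbf x=(+1)^m\mathbf y$ with $m=\lceil\sqrt n\,\rceil$, and put $D=\lceil4\log n\rceil$. Among the terms of $B((+1)^m)$ we can form $D$ disjoint groups, each with mean at least $0.1$. Each group contains a success with probability at least $e^{-3}$. Hence $\mathbb P(B((+1)^m)\ge D)\ge n^{-13}$.

With $J$ as in Proposition 3.2, we have $J-(h-D+1)\ge\log n$. The third bound in (2) gives
$$1-q_h(n)\ge1-P_h(\mathbf x)\ge n^{-13}\,\mathbb P(B(\mathbf y)\ge h-D+1)\ge n^{-13}\Big(\frac{A-4}8\Big)^{\log n}\mathbb P(B(\mathbf y)\ge J).$$
So $\mathsf{Err}\le4n^{-15}(1-q_h(n))$.

On the other hand, $(h-1)\sigma_{h-1}(n-3)\ge\sigma_{h-2}(n-3)/n$, because $h-2<n-3$. By Lemma 2.4(i),
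$$1-q_h(n)\le\mathbb P(H_{n-3}\ge h-2)\le n^2\sigma_{h-1}(n-3)\le2n^2\,\mathbb P(H_{n-3}=h-1).$$
Proposition 3.2(ii) now gives $P_h(\mathbf x)<q_h(n)$. This contradiction completes the proof of Theorem 1.1(i). ∎

## 5 Small heights

### 5.1 Proof of Theorem 1.3

By Theorem 1.1(i) and (1), there is $C_0$ such that every uniform attachment tree with freezing with $w$ vertices has height at least $\mu(w)-C_0$ with probability at least $\frac12$. Put $K=C_1\nu_h$, where $C_1$ is a large constant. We may assume that $n+1>K$, since otherwise the bound is trivial for small $c$.

After the first attachment, name the two active vertices by a fair coin. Reveal which of the two named trees receives each later step, but keep the coin hidden. Repeat this inside every tree with more than $K$ vertices.

This gives a binary tree. Its leaves carry choice sequences, whose *weights* (numbers of vertices) are at most $K$ and sum to $n+1$. Given this information, the coins and the trees at the leaves are independent. The height of $\mathcal T(\mathbf x)$ is at least the height of any leaf tree plus the number of coins above it that put it on the child's side.

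Let each internal node with an internal child choose one such child. This partitions the internal nodes into downward paths, each ending at a node with two leaf children. Define the *load* of a node as the total weight of its leaf children. All loads are at most $2K$, and the last node of each path has load greater than $K$.

Cut each path greedily from the bottom into segments with total load in $(K,3K]$, discarding a remainder of load at most $K$. Every path yields a segment, so there are at least $(n+1)/(4K)$ segments.

In each segment there is an $i$ such that the $i$-th node from the top has load at least $K/(2i^2)$. This node has a leaf child of weight at least $K/(4i^2)$. With probability at least $\frac12$, at least half of the first $i$ coins of the segment put this leaf on the child's side. So, with probability at least $\frac14$, the segment forces the height to be at least
$$i/2+\mu(K)-e\log(4i^2)-C_0\ge\mu(K)-C.$$
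This exceeds $h$ if $C_1$ is large. These events are independent for different segments, so $P_h(\mathbf x)\le(3/4)^{(n+1)/(4K)}$. ∎

### 5.2 Freezing can help below the threshold

Here we prove Theorem 1.1(ii). Put $\nu=\nu_h$, so that $n/\nu$ is of order $(\log n)^{1+\gamma/e}$.

Let $\mathbf x\in\mathbb X_n$ be obtained by repeating the block $(+1)^k(-1)^k$ until $n$ attachments have been made, where $k$ will be chosen below. The root survives a block with probability $1/(k+1)$, independently of the tree grown in it. Hence
$$P_h(\mathbf x)\ge\Big(\frac{q_h(k)}{k+1}\Big)^{\lceil n/k\rceil}.\tag{14}$$

Consider the generating functions $F_j(s)=\sum_kq_j(k)s^k$. Splitting at the first edge gives the classical equations $F_0=1$ and $F_j'=F_jF_{j-1}$ (see [6]). In particular these functions are entire. Define $1<r<R$ by
$$F_h(r)=n^3,\qquad F_h(R)=n^4.$$
Applying Lemma 2.3 to the term of index $\lceil\nu\log n\rceil$ gives $\log R\le(\log\log n)/\nu$. We claim that
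$$F_{h-1}(R)\le\nu(\log n)^{1+o(1)}.\tag{15}$$

Let $\ell=\lceil3\log\log\log n\rceil$, so that $\log R=o(1/\nu_{h-\ell})$. Theorem 1.3 and Lemma 2.3 give
$$F_{h-\ell}(R)\le C\nu,\qquad ce^{-\ell}\nu\le F_j(1)\le C\nu\quad(h-\ell\le j\le h).$$
Moreover,
$$F_j(R)-F_j(1)=\int_1^RF_jF_{j-1}\le F_{j-1}(R)\log\frac{F_{j+1}(R)}{F_{j+1}(1)}.$$
Thus the nondecreasing sequence $Y_j=\max(1,F_j(R)/(C\nu))$ satisfies $Y_{h-\ell}=1$ and
$$Y_j\le Y_{j-1}(\log Y_{j+1}+2\ell)\qquad(h-\ell<j<h).\tag{16}$$

Iterating gives $Y_j\le(\log Y_{j+1}+2\ell)^\ell$. From $Y_h\le n^4$ we get $\log Y_{h-1}\le(\log\log n)^2$, and then $Y_{h-2}\le(\log n)^{o(1)}$. One more use of (16), with $j=h-1$, proves (15).

Since $\int_r^RF_{h-1}=\log n$, (15) yields $R-r\ge(\log n)^{-o(1)}/\nu$. Consequently,
$$q_h(n)\le n^4R^{-n}\le r^{-n}\exp\big(-(\log n)^{1+\gamma/e-o(1)}\big).\tag{17}$$

The probability distribution $(q_h(k)r^k/n^3)_{k\ge0}$ has mean $rF_{h-1}(r)$. By (15) and Markov's inequality, half of its mass lies on indices $k\le\nu(\log n)^{1+o(1)}<n$. One of them satisfies $q_h(k)r^k\ge n\ge k+1$, which also forces $k\ge1$. With this $k$, (14) gives
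$$P_h(\mathbf x)\ge r^{-n-k}\ge r^{-n}\exp\big(-(\log n)^{1+o(1)}\big).$$
By (17), this exceeds $q_h(n)$ for large $n$. ∎

### 5.3 Proof of Theorem 1.2

Let $\mathbf x\in\mathbb X_N$, with Bernoulli parameters $p_1,\dots,p_N$. By symmetry, a given vertex that is active just after the $i$-th attachment receives the next attachment with probability $p_i$. Hence
$$P_1(\mathbf x)=p_1\cdots p_{N-1}\le2^{-(N-1)},$$
with equality for the alternating sequence. Since $q_1(n)=1/n!$, domination at level $1$ holds on all of $\mathbb X_N$ exactly when $N\ge1+\lceil\log_2n!\rceil$.

Take $N=1+\lceil\log_2n!\rceil$ and $h\ge2$. We show that $P_h(\mathbf x)\le q_h(n)$.

Suppose first that $q_h(n)\ge\frac12$. Let $h^*$ be the least level covered by Theorem 1.1(i) for $N$ edges and $\gamma=1$. By (1), $q_{h^*}(N)\to0$. So for large $n$,
$$P_h(\mathbf x)\le\max\big(q_h(N),q_{h^*}(N)\big)\le q_h(n).$$

Suppose now that $q_h(n)<\frac12$. By (1), $u=n/\nu_h$ satisfies $c\le u\le n$. Theorem 1.3 and Lemma 2.3 give, for large $n$,
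$$P_h(\mathbf x)\le2e^{-cu\log n}\le e^{-Cu\log\log(n+16)}\le q_h(n).$$
This completes the proof. ∎

## 6 Open questions

1. What is the next term in the expansion of $h_n$? Is it of order $\log\log\log n$?
2. Which sequences maximize $P_h(\mathbf x)$ below the threshold? Are they always close to the block sequences of Section 5.2?
3. Does $N_n=1+\lceil\log_2n!\rceil$ hold for every $n\ge1$?
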